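\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\swapnumbers
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{paragr}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\s}{\mathsf{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\But}{\mathsf{B}}
\newcommand{\XMod}{\underline{\mathsf{XMod}}}
\newcommand{\Grp}{\mathsf{Grp}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\lisoto}{\overset{\sim}{\longrightarrow}}
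\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\fib}{fib}

\title[Butterflies with acyclic defect]{Butterflies with acyclic defect:\\ morphisms of $n$-group stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aldrovandi and Noohi proved that 2-group stacks on a site, and their morphisms, are described by crossed modules and butterflies. We show that diagrams of the same shape, with the same composition law, describe $n$-group stacks on any site for every $2\le n\le\infty$. The crossed modules carry a perfect normal subgroup of their cokernel. The exact diagonal of a butterfly is replaced by a complex whose middle homology is an $n$-acyclic group. The classifying space of the category of such butterflies is the full space of morphisms between the associated $n$-group stacks, and the resulting bicategory presents the $\infty$-category of all $n$-group stacks. The theorem of Aldrovandi and Noohi is the case in which the perfect subgroups are trivial. The site need not have enough points, and the stacks need not be hypercomplete.
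\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A 2-group stack can be presented by a complex of two sheaves of groups. A morphism between two such stacks can then be recorded by one further sheaf of groups, the center of a butterfly. For $n$-group stacks one expects both the complexes and the diagrams to grow with $n$. The purpose of this paper is to show that they need not grow at all. Five sheaves of groups, arranged as a butterfly, suffice for every $n$, including $n=\infty$, once exactness is relaxed to acyclicity.

\subsection{Preliminary remarks}

Let $H_\bullet=[H_1\to H_0]$ and $G_\bullet=[G_1\to G_0]$ be crossed modules on a site $\s$. A butterfly between them is a commutative diagram of sheaves of groups
\begin{equation}\label{eq:star}
\vcenter{\xymatrix@R=1pc{
H_1\ar[dd]_\partial\ar[dr]^\kappa & & G_1\ar[dl]_\imath\ar[dd]^\partial\\
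& E\ar[dl]_\pi\ar[dr]^\jmath & \\
H_0 & & G_0}}\tag{$*$}
\end{equation}
subject to two equivariance conditions, in which both diagonals are complexes and $G_1\to E\to H_0$ is short exact. Noohi introduced these diagrams over a point \cite{No}. Aldrovandi and Noohi proved that over a site they form a groupoid equivalent to that of additive functors between the associated 2-group stacks. They deduced that crossed modules and butterflies form a bicategory biequivalent to that of all 2-group stacks \cite[Theorems 4.3.1 and 5.3.6]{AN}. This extends Deligne's description of Picard stacks \cite[\S1.4]{De}.

The construction has since been carried over to semi-abelian categories \cite{AMMV}. Its extensions to larger $n$ use longer complexes. Tatar treats abelian complexes of length three \cite{Ta}. Dungan \cite{Du} treats crossed complexes over a point, which model a subclass of the homotopy types, and he obtains the homotopy classes of morphisms after choosing a cofibrant replacement. For general $n$ one has simplicial sheaves of groups and their cocycle categories \cite{Ja,NSS}.

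\subsection{The content of the paper}

\subsubsection{Butterflies and $n$-groups}
Fix $2\le n\le\infty$. For finite $n$, a sheaf of groups $D$ is \emph{$n$-acyclic} if the sheaves associated to $U\mapsto H_i(D(U);\ZZ)$ vanish for $1\le i\le n$. The same description applies for $n=\infty$ if stacks are required to satisfy descent for hypercovers. Definition~\ref{def:acyclic} also covers $\infty$-stacks satisfying only \v Cech descent.

A \emph{marked crossed module} $\bG=(G_\bullet,P)$ is a crossed module with a perfect normal subgroup $P\subset G_0/\partial G_1$. For $n=\infty$ we ask more precisely that $P$ be the image of an $\infty$-acyclic group under a weak morphism to $G_\bullet$; over a point this is automatic. These are exactly the conditions under which $P$ can be killed by an $n$-truncated plus construction (Proposition~\ref{prop:plus}). Killing it produces an $n$-group stack $\bG^+$. If $P=1$, this is the usual 2-group stack of $G_\bullet$.

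An \emph{$n$-acyclic butterfly} from $\bH=(H_\bullet,Q)$ to $\bG=(G_\bullet,P)$ is a diagram \eqref{eq:star} that carries $Q$ into $P$ and satisfies all the usual axioms but one. Exactness at $E$ is replaced by the condition that the \emph{defect}
\[
D(E)=\ker\pi/\imath(G_1)
\]
be $n$-acyclic. With homomorphisms of the centers as arrows, these diagrams form an ordinary category $\But_n(\bH,\bG)$. Our first result computes its classifying space (Theorem~\ref{thm:main}).

\begin{theorem*}
For every site and every $2\le n\le\infty$ there is an equivalence
\[
\bigl|\But_n(\bH,\bG)\bigr|\lisoto\Map(\bH^+,\bG^+)
\]
with the space of morphisms of $n$-group stacks.
\end{theorem*}

The composition formula of \cite{AN} still applies, and it gives a bicategory $\XMod_n(\s)$. Replacing each category of morphisms by its classifying space gives an $\infty$-category $|\XMod_n(\s)|$. The second result identifies it (Theorem~\ref{thm:equiv} and Corollary~\ref{cor:descent}).

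\begin{theorem*}
The assignment $\bG\mapsto\bG^+$ extends to an equivalence
\[
|\XMod_n(\s)|\lisoto\Grp_n(\s)
\]
with the $\infty$-category of all $n$-group stacks on $\s$. Consequently $U\mapsto|\XMod_n(\s/U)|$ satisfies descent.
\end{theorem*}

For trivial markings, the butterflies with trivial defect form a reflective subcategory, and one recovers the theorems of \cite{AN} (Corollary~\ref{cor:AN}). In general the arrows of $\But_n(\bH,\bG)$ are not invertible. This is unavoidable, since for $n>2$ the spaces of morphisms are not always 1-types.

Here is an example over a point. The group $G=\mathrm{SL}_2(\mathbb F_5)$ has $H_1=H_2=0$ and $H_3=\ZZ/120$. For $n=3$, the crossed module $[1\to G]$ marked by all of $G$ therefore presents the 3-group $K(\ZZ/120,2)$. So for any group $H$, the category of diagrams $H\twoheadleftarrow E\to G$ whose left arrow has 3-acyclic kernel has the homotopy type of $\Map_*(BH,K(\ZZ/120,3))$. Its set of components is $H^3(H;\ZZ/120)$.

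Other features of the case $n=2$ persist. Equivalences are represented by reversible butterflies, and the homotopy kernel of an essentially surjective morphism can be read from the other diagonal (Proposition~\ref{prop:diagonal}). The homotopy category of $n$-group stacks is described by spans of sheaves of groups, two spans being identified when they map to a common third one (Corollary~\ref{cor:derived}).

\subsubsection{Sources of the method}
The idea that a group with a perfect normal subgroup encodes an arbitrary connected homotopy type is due to Kan and Thurston \cite{KT}, whose theorem we use. Baumslag, Dyer and Heller \cite{BDH} described the homotopy category of pointed connected spaces as a category of fractions of such pairs; see also \cite{He,Del}. Spans with an acyclic leg occur in Karoubi's virtual flat bundles \cite{Ka}. All of this takes place over a point. What is added here is the computation of the entire space of morphisms by one category of butterflies, on an arbitrary site and for every $n$, in a form that contains the theorem of \cite{AN}.

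The use of categories of spans follows Jardine \cite{Ja}. Diagrams \eqref{eq:star} without any exactness condition are Jibladze's crossed profunctors \cite{Ji}. Our truncated plus construction is a fiberwise form of Dror's tower \cite{Dr}. Acyclic maps are studied from the viewpoint of higher topoi in \cite{Ho,Ra,BJR}.

\subsection{Organization of the paper}
Section~\ref{sec:background} collects the facts we need on higher stacks, homology sheaves and crossed modules. Section~\ref{sec:acyclic} treats acyclic maps, resolutions by sheaves of groups, and the plus construction. The first theorem is proved in section~\ref{sec:butterflies} and the second in section~\ref{sec:bicategory}.

\subsection{Conventions and notations}
The site $\s$ is small. Unless we say otherwise, groups and crossed modules are sheaves on $\s$, elements are local sections, and actions are on the right. The index $n$ satisfies $2\le n\le\infty$, and ``$\infty$-truncated'' is an empty condition. We write $|\mathcal C|$ for the classifying space of a category or $\infty$-category. Classifying spaces of large categories are formed in a larger universe. Our reference for $\infty$-categories is \cite{HTT}.

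\section{Background notions}\label{sec:background}

\subsection{Higher stacks}

\begin{paragr}
Throughout, $\cX$ is either the $\infty$-topos of sheaves of spaces on $\s$ or its hypercompletion. The choice matters only for $n=\infty$. Let $L$ be the left exact localization from presheaves of spaces to $\cX$. For $U\in\s$, the slice $\cX_{/U}$ is the corresponding $\infty$-topos of the site $\s/U$.

An object $A$ is \emph{$m$-connected} if $\tau_{\le m}A\simeq *$. We say \emph{connected} for $m=0$ and \emph{simply connected} for $m=1$. A map $A\to V$ is connected if it is so as an object of $\cX_{/V}$. The base point of a pointed connected object is an effective epimorphism.
\end{paragr}

\begin{paragr}
An \emph{$n$-group stack} is a group object of $\cX$ whose underlying object is $(n-1)$-truncated. These form an $\infty$-category $\Grp_n(\s)$, which for $n=2$ is the 2-category of gr-stacks. The functors $B$ and $\Omega$ identify group objects with pointed connected objects \cite[Lemma 7.2.2.11]{HTT}. Under this identification, $n$-group stacks correspond to the $n$-truncated objects and sheaves of groups to the 1-truncated ones.
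\end{paragr}

\begin{paragr}\label{par:cover}
If $A$ is pointed and $m$-connected, then $A\simeq LA'$ for a presheaf $A'$ of pointed $m$-connected spaces, naturally in $A$. Take for $A'$ the fiber of the map from $A$ to its objectwise $m$-truncation, and use that $L$ commutes with fibers and truncations.
\end{paragr}

\subsection{Homology sheaves}

Let $\ZZ[A]$ be the free sheaf of connective complexes of abelian groups on $A\in\cX$, and let $H_i(A)$ be its homology sheaves. If $A=LA'$, then $H_i(A)$ is the sheaf associated to $U\mapsto H_i(A'(U);\ZZ)$. Reduced and relative homology are defined in the same way.

\begin{lemma}\label{lem:homology}
Let $A$ be a pointed object.
\begin{enumerate}
\item If $A$ is $(m-1)$-connected, with $m\ge1$, then $\tilde H_i(A)=0$ for $i<m$ and $H_m(A)=\pi_m(A)^{\mathrm{ab}}$.
\item Suppose $\tilde H_i(A)=0$ for $i<m$, and let $M$ be an abelian sheaf. The space $\Map_*(A,K(M,r))$ is contractible for $r<m$. For $r\ge m$ its $\pi_{r-m}$ is $\Hom(\tilde H_m(A),M)$.
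\item Suppose $A$ is the fiber of a pointed map $X\to Y$ with $Y$ simply connected. If $H_i(Y,X)=0$ for $i\le m+1$, then $\tilde H_i(A)=0$ for $i\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), sheafify the Hurewicz theorem, using \ref{par:cover}. For (2), the space in question is by adjunction that of maps from the reduced complex $\tilde\ZZ[A]$ to $M[r]$.

For (3), let $Y'\to Y$ be the simply connected presheaf of \ref{par:cover}. Put $X'=X\times_YY'$, and let $A'$ be the fiber of $X'\to Y'$. Then $LX'=X$ and $LA'=A$. Sheafify the relative Serre spectral sequences
\[
H_p\bigl(Y'(U);\tilde H_q(A'(U))\bigr)\Longrightarrow H_{p+q+1}(Y'(U),X'(U)),
\]
whose coefficients are constant. If $\tilde H_q(A)=0$ for $q<i$, the universal coefficient sequence shows that the rows $q<i$ sheafify to zero. Hence $\tilde H_i(A)\cong H_{i+1}(Y,X)$, and the claim follows by induction on $i$.
\end{proof}

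\subsection{Crossed modules}

\begin{paragr}\label{par:xmod}
A crossed module $G_\bullet$ consists of a homomorphism $\partial\colon G_1\to G_0$ and an action of $G_0$ on $G_1$, with $\partial(g^x)=x^{-1}\partial(g)x$ and $g^{\partial h}=h^{-1}gh$. Crossed modules are equivalent to groupoids in sheaves of groups, $G_1$ being the kernel of the source map. The realization of the nerve $NG_\bullet$ of this groupoid is the associated 2-group stack $G_\bullet^\sim$. We put $BG_\bullet=B(G_\bullet^\sim)$. This object is 2-truncated, with $\pi_1=G_0/\partial G_1$ and $\pi_2=\ker\partial$.

Suppose a strict morphism of crossed modules is surjective in degree one on sections over every $U$. Then it induces a fibration of groupoids over every $U$. As $L$ is left exact, its strict kernel and the strict pullbacks along it compute the homotopy kernel and the homotopy pullbacks of the associated stacks.
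\end{paragr}

\begin{lemma}\label{lem:descent}
Let $M_\bullet$ be a crossed module, and consider the category of strict morphisms $E_\bullet\to M_\bullet$ that are the identity in degree one. The functor $E_\bullet\mapsto E_\bullet^\sim$ identifies it with the $\infty$-category of group objects of $\cX$ equipped with a $0$-truncated morphism to $M_\bullet^\sim$.
\end{lemma}

\begin{proof}
By descent \cite[Theorem 6.1.3.9]{HTT}, realization and pullback are inverse equivalences between simplicial objects cartesian over $NM_\bullet$ and objects over $M_\bullet^\sim$. The forgetful functor from group objects to $\cX$ is conservative and preserves limits and realizations. So the same statement holds for group objects.

Since $M_0\to M_\bullet^\sim$ is an effective epimorphism, the $0$-truncated morphisms correspond to the cartesian simplicial objects whose terms are ordinary sheaves of groups. Such an object is the nerve of a groupoid in groups over the groupoid of $M_\bullet$, with unique lifting of arrows from a given source. Unique lifting means that the kernels of the two source maps agree. These kernels are the degree one terms of the crossed modules.
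\end{proof}

\section{Acyclic maps and the plus construction}\label{sec:acyclic}

\subsection{Acyclic maps}

Whitehead's theorem may fail in $\cX$. We therefore define acyclicity by the universal property we shall use, and compare it with homology afterwards.

For an object $A$ over $V$, let $\pi_1(A/V)$ be its fundamental group in $\cX_{/V}$; it is a sheaf of groups over $A$. A map $\varphi\colon A\to Z$ over $V$ is \emph{$\pi_1$-trivial} if $\pi_1(A/V)\to\varphi^*\pi_1(Z/V)$ is trivial. This condition is local on $A$, hence also on $V$.

\begin{definition}\label{def:acyclic}
A map $A\to Y$ is \emph{$n$-acyclic} if it is connected and, for every $V\to Y$ and every $n$-truncated $Z\in\cX_{/V}$, the map
\[
\Map_V(V,Z)\lto\Map_V(A\times_YV,Z)
\]
is an equivalence onto the components formed by the $\pi_1$-trivial maps. An object $A$ is $n$-acyclic if $A\to*$ is. A group $D$ is $n$-acyclic if $BD$ is.
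\end{definition}

An $\infty$-acyclic map is $n$-acyclic for every $n$.

\begin{lemma}\label{lem:formal}\hfill
\begin{enumerate}
\item Being $n$-acyclic is stable under base change and local on the target. In particular, a pointed map with connected target is $n$-acyclic if and only if its fiber is.
\item The $n$-acyclic maps are closed under composition and under pushout.
\item Let $f\colon X\to Y$ be an $n$-acyclic map of pointed connected objects, and let $Z$ be pointed and $n$-truncated. Then $\Map_*(Y,Z)\to\Map_*(X,Z)$ is an equivalence onto the components of the maps that kill $\ker(\pi_1X\to\pi_1Y)$.
\item A pointed connected object $A$ is $n$-acyclic if and only if $\Map_*(A|_U,Z)$ is contractible for all $U\in\s$ and all pointed, simply connected, $n$-truncated $Z\in\cX_{/U}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Stability under base change is built into the definition. For locality, note that $\Map_V(V,Z)$ and the space of $\pi_1$-trivial maps both take colimits in $V$ to limits. Apply this to the \v Cech nerve of a cover.

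(2) Connected maps have both closure properties. Let $A\to A'\to V$ be $n$-acyclic maps. After base change it suffices to test the composite on objects $Z$ over $V$. Both maps in
\[
\Map_V(V,Z)\lto\Map_V(A',Z)\lto\Map_V(A,Z)
\]
are inclusions of components. A map $A\to Z$ that is $\pi_1$-trivial over $V$ gives a $\pi_1$-trivial map $A\to Z\times_VA'$ over $A'$, so it descends to $A'$. The descended map is $\pi_1$-trivial, because $A\to A'$ is an effective epimorphism and is surjective on $\pi_1(-/V)$. So it descends to $V$.

Now let $A\to Y$ be $n$-acyclic and put $V=Y\sqcup_AA'$. Colimits are universal, so again it suffices to test $A'\to V$ on objects $Z$ over $V$. The map $\Map_V(V,Z)\to\Map_V(A',Z)$ is a base change of $\Map_Y(Y,Z_Y)\to\Map_Y(A,Z_Y)$, so it is an inclusion of components. A $\pi_1$-trivial map on $A'$ over $V$ restricts to a $\pi_1$-trivial map on $A$ over $Y$, so it lies in the image.

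(3) Apply the definition to $Z\times Y$ over $V=Y$, and take fibers over $\Map(*,Z)$. The $\pi_1$-triviality can be tested at the base point of $X$. There the image of $\pi_1(\fib f)$ is the kernel in the statement.

(4) Every $V$ is a colimit of objects of $\s$, so by the proof of (1) we may take $V=U\in\s$. Evaluation at the base point is a retraction of $\Map_U(U,Z)\to\Map_U(A|_U,Z)$. Hence the definition asks that, for every base point of $Z$, the space of pointed $\pi_1$-trivial maps $A|_U\to Z$ be contractible. Now $\Map_*(A|_U,\tau_{\le1}Z)$ is the set $\Hom(\pi_1A|_U,\pi_1Z)$. So the space in question is $\Map_*(A|_U,\tilde Z)$, where $\tilde Z$ is the fiber of $Z\to\tau_{\le1}Z$. This fiber is simply connected and $n$-truncated.
\end{proof}

\begin{proposition}\label{prop:homological}
Let $A$ be pointed and connected. If $A$ is $n$-acyclic, then $H_i(A)=0$ for $1\le i\le n$. The converse holds if $n<\infty$ or if $\cX$ is hypercomplete.
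\end{proposition}

\begin{proof}
Suppose $A$ is $n$-acyclic and $\tilde H_i(A)=0$ for $i<m$, where $1\le m\le n$. Put $M=H_m(A)$ and $r=\max(m,2)$. The space $\Map_*(A,K(M,r))$ is contractible, so $M=0$ by Lemma~\ref{lem:homology}(2).

For the converse we check the condition of Lemma~\ref{lem:formal}(4), working on $\s/U$. If $n<\infty$, the Postnikov tower of $Z$ is finite, with fibers $K(\pi_iZ,i)$ for $2\le i\le n$. Lemma~\ref{lem:homology}(2) and induction then show that $\Map_*(A,Z)$ is contractible.

Let $n=\infty$ and let $\cX$ be hypercomplete. A pointed map of simply connected objects that is an isomorphism on homology sheaves is an equivalence. Indeed, its fiber is connected and has abelian $\pi_1$, and the reduced homology of the fiber vanishes by Lemma~\ref{lem:homology}(3). So all homotopy sheaves of the fiber vanish by Lemma~\ref{lem:homology}(1).

Apply this to the map from $Z$ to the cofiber of a pointed map $\varphi\colon A\to Z$. It shows that $\varphi$ is null. Applied to $\Sigma A\to *$, it shows that $\Omega\Map_*(A,Z)=\Map_*(\Sigma A,Z)$ is contractible.
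\end{proof}

In particular, for spaces and for abstract groups $\infty$-acyclicity is acyclicity in the usual sense.

\subsection{Resolutions by sheaves of groups}

We use two results of Kan and Thurston \cite[Theorem 1.1 and \S3]{KT}; for the second see also \cite[\S4]{BDH}. Here, and in the next two lemmas, groups are abstract groups.
\begin{itemize}
\item There is a functor $T$ from pointed connected spaces to groups, with a natural pointed map $BT(X)\to X$ whose homotopy fiber is acyclic.
\item There is a functor $\mathcal A$ from groups to acyclic groups, with a natural injection $G\to\mathcal A(G)$.
\end{itemize}
A homotopy coherent diagram of pointed spaces indexed by a small ordinary category has a strict model \cite[Proposition 4.2.4.4]{HTT}. So $T$ may be applied to any such diagram of connected spaces.

Without hypercompleteness we cannot use homology to see that acyclicity survives sheafification. We secure this by controlling fundamental groups as well. Call a pointed space \emph{good} if it is acyclic and its fundamental group is generated by finite perfect subgroups.

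\begin{lemma}\label{lem:cone}
There is a functor $C$ on groups, with a natural injection $G\to C(G)$, such that $BC(G)$ is good.
\end{lemma}

\begin{proof}
Let $\mathfrak A_5$ be the alternating group. Put $\Gamma_0=G$ and $\Gamma_{k+1}=\mathcal A(\Gamma_k)^5\rtimes\mathfrak A_5$, and embed $\mathcal A(\Gamma_k)$ in $\Gamma_{k+1}$ as the first factor. The union $C(G)$ of the $\Gamma_k$ is also the union of the $\mathcal A(\Gamma_k)$, so it is acyclic.

In the quotient of $\Gamma_{k+1}$ by the normal closure of $\mathfrak A_5$, the five commuting factors are identified. This quotient is thus an abelian quotient of the perfect group $\mathcal A(\Gamma_k)$, and it is trivial. Hence $\Gamma_{k+1}$ is generated by conjugates of $\mathfrak A_5$.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $G$ be a diagram of groups and $W$ a diagram of pointed connected spaces, both indexed by a small ordinary category. Every pointed natural map $BG\to W$ factors as $BG\to BG'\to W$, where $G'$ is a diagram of groups and the fibers of $BG'\to W$ are good.
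\end{lemma}

\begin{proof}
All the constructions below are made on diagrams, and we omit the index. After replacing $BG$ by $BG\vee BT(W)=B(G*T(W))$, we may assume that the fiber $F$ of $BG\to W$ is connected.

Put $R=T(F)$, and let $t\colon BR\to F$ and $i\colon R\to C(R)$ be the natural maps. The map $t$ consists of a homomorphism $u\colon R\to G$ and a null-homotopy of $BR\to BG\to W$. Form the amalgamated product
\[
G^{(1)}=\bigl(G\times C(R)\bigr)*_RC(R)
\]
along $(u,i)$ and $i$. Both homomorphisms are injective. By J.~H.~C.~Whitehead's theorem on amalgams, $BG^{(1)}$ is therefore the homotopy pushout of
\[
BG\times BC(R)\longleftarrow BR\lto BC(R).
\]
Map the left term to $W$ through $BG$, and map the right term to the base point. The null-homotopy glues these to a map $BG^{(1)}\to W$ extending $BG\to W$. If $F^{(1)}$ is its fiber, we obtain a commutative square of pointed spaces
\[
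\xymatrix{BR\ar[r]^-{Bi}\ar[d]_{(t,Bi)} & BC(R)\ar[d]\\ F\times BC(R)\ar[r] & F^{(1)}.}
\]

The projection $F\times BC(R)\to F$ is a homology isomorphism, so $(t,Bi)$ and $(t,*)$ induce the same map on homology. Since $t$ is surjective on homology and $BC(R)$ is acyclic, the square shows that $F\to F^{(1)}$ is zero on reduced homology.

Moreover $t$ is surjective on $\pi_1$, and in $\pi_1F\times C(R)$ we have
\[
(t(r),1)=(t(r),i(r))\cdot(1,i(r))^{-1}.
\]
So the image of $\pi_1F$ in $\pi_1F^{(1)}$ lies in a subgroup generated by two homomorphic images of $C(R)$. That subgroup is generated by finite perfect subgroups.

Iterate the construction and put $G'=\varinjlim G^{(k)}$. The fiber of $BG'\to W$ is $\varinjlim F^{(k)}$, which is good by the last two paragraphs.
\end{proof}

\begin{lemma}\label{lem:good}
If $F$ is a presheaf of good spaces on $\s$, then $LF$ is $\infty$-acyclic.
\end{lemma}

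\begin{proof}
The hypothesis is inherited by the sites $\s/U$. By Lemma~\ref{lem:formal}(4) it therefore suffices to show that $\Map_*(F,Z)$ is contractible for every pointed simply connected $Z\in\cX$.

We claim that every finite perfect subgroup $\Pi\subset\pi_1(Z(U))$ is trivial. Take the covering space of the base component of $Z(U)$ with fundamental group $\Pi$, and let $A$ be the fiber of its Quillen plus construction. Then $A$ is acyclic, and $\varphi\colon A\to Z(U)$ has image $\Pi$ on fundamental groups.

The sheaf $\pi_1Z$ is trivial and $\Pi$ is finite. So there is a covering sieve $\mathcal R$ of $U$ such that $\Pi$ dies in $\pi_1(Z(V))$ for every $V\to U$ in $\mathcal R$. We have
\[
\Map_*(A,Z(U))\simeq\varprojlim_{V\in\mathcal R}\Map_*(A,Z(V)).
\]
In each term on the right the $\pi_1$-trivial maps form a contractible space, by Proposition~\ref{prop:homological} over a point. The limit of these spaces is contractible, and it contains both $\varphi$ and the constant map. Thus $\varphi$ is null and $\Pi=1$.

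It follows that every pointed map $F(U)\to Z(V)$ is $\pi_1$-trivial, for all $U$ and $V$. So all the spaces $\Map_*(F(U),Z(V))$ are contractible. The space $\Map_*(F,Z)$ is their end, and it is contractible too.
\end{proof}

\begin{proposition}\label{prop:resolution}
Let $J$ be a small ordinary category, $G$ a $J$-diagram of sheaves of groups, and $W$ a $J$-diagram of pointed connected objects of $\cX$. Every pointed natural map $BG\to W$ factors as $BG\to BG'\to W$, where $G'$ is a $J$-diagram of sheaves of groups and each $BG'_j\to W_j$ is $\infty$-acyclic.
\end{proposition}

\begin{proof}
Let $W'_j(U)$ be the base component of $W_j(U)$, so that $LW'_j\simeq W_j$ by \ref{par:cover}. Apply Lemma~\ref{lem:factor} to the maps $B(G_j(U))\to W'_j(U)$, indexed by $J\times\s^{\mathrm{op}}$, and then apply $L$. The fibers of the resulting maps $BG'_j\to W_j$ are $\infty$-acyclic by Lemma~\ref{lem:good}. We conclude by Lemma~\ref{lem:formal}(1).
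\end{proof}

\subsection{The plus construction}

\begin{paragr}\label{par:plus}
Let $Y$ be pointed and connected, and let $P\subset\pi_1Y$ be a normal subgroup. An \emph{$n$-plus construction} of $(Y,P)$ is a pointed $n$-acyclic map $\eta\colon Y\to Y^+$ with $n$-truncated target, whose kernel on $\pi_1$ is $P$.

Consider the $\infty$-category of the pairs that admit one, with the pointed maps preserving the subgroups as morphisms. By Lemma~\ref{lem:formal}(3), $\eta$ is a reflection onto the subcategory of $n$-truncated objects with trivial subgroup. So $Y^+$ is unique and functorial. It commutes with restriction to $\s/U$ by Lemma~\ref{lem:formal}(1).

If $p\colon Z\to Y$ is pointed and $n$-acyclic, then $\eta p$ is an $n$-plus construction of $(Z,p_*^{-1}P)$.
\end{paragr}

\begin{proposition}\label{prop:plus}
For $n<\infty$, the pair $(Y,P)$ has an $n$-plus construction if and only if $P$ is perfect. For $n=\infty$, it has one if and only if there is a pointed map $BK\to Y$, with $K$ an $\infty$-acyclic group, whose image on $\pi_1$ is $P$.
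\end{proposition}

\begin{proof}
Suppose $\eta$ exists, and let $F$ be its fiber. Then $P$ is a quotient of $\pi_1F$, which is perfect by Proposition~\ref{prop:homological}. If $n=\infty$, Proposition~\ref{prop:resolution} gives an $\infty$-acyclic map $BK\to F$. The group $K$ is then $\infty$-acyclic, and it maps onto $P$.

Conversely, let $n=\infty$ and let $Y^+$ be the cofiber of $BK\to Y$. The map $Y\to Y^+$ is a pushout of $BK\to*$, so it is $\infty$-acyclic. Mapping into classifying stacks of groups shows that $\pi_1Y^+=\pi_1Y/P$.

Finally let $n<\infty$ and let $P$ be perfect. We construct pointed maps $Y\to Y_m$, for $m\ge1$, with the following properties: $Y_m$ is connected and $m$-truncated, $\pi_1Y_m=\pi_1Y/P$, and the fiber $F_m$ has $\tilde H_i(F_m)=0$ for $i\le m$. By Proposition~\ref{prop:homological} we may then take $Y^+=Y_n$.

Start with $Y_1=B(\pi_1Y/P)$, for which $F_1$ is connected with fundamental group $P$. Given $Y_m$, work in $\cX_{/Y_m}$ and let $Y_{m+1}$ be the fiber over $1$ of the augmentation
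\[
\Omega^\infty\tau_{\le m+1}\ZZ[Y]\lto\ZZ .
\]
There is a tautological map $Y\to Y_{m+1}$ over $Y_m$. The construction commutes with base change. Over the base point of $Y_m$ it gives the map
\[
F_m\lto K(M,m+1),\qquad M=H_{m+1}(F_m),
\]
that classifies the identity of $M$. Hence $Y_{m+1}$ is connected and $(m+1)$-truncated, and it has the same $\pi_1$ as $Y_m$.

The fiber of the displayed map is $F_{m+1}$. The map is an isomorphism on $H_i$ for $i\le m+1$. Also $H_{m+2}(K(M,m+1))=0$, as one sees by sheafifying the classical statement, which holds because $m+1\ge2$. So the relative homology vanishes in degrees $\le m+2$. Lemma~\ref{lem:homology}(3) gives $\tilde H_i(F_{m+1})=0$ for $i\le m+1$.
\end{proof}

\begin{remark}
Suppose $\cX$ is Postnikov complete, that is, the limit of its subcategories of $m$-truncated objects. This holds for instance over a point. Then perfectness also suffices for $n=\infty$. Indeed, $Y^+=\varprojlim Y_m$ has $\tau_{\le m}Y^+=Y_m$, so the fiber of $Y\to Y^+$ has the same $(m-1)$-truncation as $F_m$. Its reduced homology therefore vanishes. Since $\cX$ is hypercomplete, Proposition~\ref{prop:homological} applies.
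\end{remark}

\section{Butterflies and weak morphisms of marked crossed modules}\label{sec:butterflies}

\subsection{General definitions}

\begin{definition}
An \emph{$n$-marked crossed module} is a pair $\bG=(G_\bullet,P)$, where $G_\bullet$ is a crossed module and $P\subset G_0/\partial G_1$ is a normal subgroup with the following property.
\begin{itemize}
\item If $n<\infty$, then $P$ is perfect.
\item If $n=\infty$, then $P$ is the image of an $\infty$-acyclic group $K$ under a morphism of 2-group stacks $K\to G_\bullet^\sim$.
\end{itemize}
By Proposition~\ref{prop:plus}, this says that $(BG_\bullet,P)$ has an $n$-plus construction. The \emph{associated $n$-group stack} is $\bG^+=\Omega\bigl((BG_\bullet)^+\bigr)$. A \emph{weak morphism} from $\bH$ to $\bG$ is a morphism $\bH^+\to\bG^+$.
\end{definition}

From now on $\bH=(H_\bullet,Q)$ and $\bG=(G_\bullet,P)$ are $n$-marked crossed modules.

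\begin{definition}\label{def:butterfly}
An \emph{$n$-acyclic butterfly} from $\bH$ to $\bG$ is a diagram of groups \eqref{eq:star} satisfying the following conditions.
\begin{enumerate}
\item We have $\pi\kappa=\partial$, $\jmath\imath=\partial$, $\jmath\kappa=1$ and $\pi\imath=1$. For $e\in E$, $g\in G_1$ and $h\in H_1$,
\[
\imath(g^{\jmath(e)})=e^{-1}\imath(g)e,\qquad\kappa(h^{\pi(e)})=e^{-1}\kappa(h)e.
\]
\item The map $\imath$ is a monomorphism, and $\pi$ is an epimorphism.
\item The defect $D(E)=\ker\pi/\imath(G_1)$ is $n$-acyclic.
\item If the class of $\pi(e)$ lies in $Q$, then the class of $\jmath(e)$ lies in $P$.
\end{enumerate}
A \emph{morphism} is a homomorphism $E\to E'$ commuting with $\kappa,\imath,\pi,\jmath$. We denote the resulting category by $\But_n(\bH,\bG)$.
\end{definition}

\begin{paragr}\label{par:fraction}
Condition (1) says exactly that
\[
E_\bullet=\bigl[H_1\times G_1\xrightarrow{\ \kappa\cdot\imath\ }E\bigr]
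\]
is a crossed module, with $E$ acting through $(\pi,\jmath)$, and that $(\pi,\jmath)$ defines a strict morphism $E_\bullet\to H_\bullet\times G_\bullet$ equal to the identity in degree one. Put $X=BH_\bullet$ and $Y=BG_\bullet$. A butterfly thus determines a span of pointed connected objects
\[
X\xleftarrow{\ p\ }BE_\bullet\xrightarrow{\ q\ }Y.
\]

Let $\cS$ be the $\infty$-category of all spans $X\xleftarrow{p}Z\xrightarrow{q}Y$ of pointed connected objects in which $p$ is $n$-acyclic and $q_*(p_*^{-1}Q)\subset P$. Let $\cS^1\subset\cS$ be the full subcategory where $p$ is also 1-truncated.
\end{paragr}

\begin{lemma}\label{lem:spans}
The functor $E\mapsto BE_\bullet$ is an equivalence $\But_n(\bH,\bG)\simeq\cS^1$. Under it, the fiber of $p$ is $BD(E)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:descent}, the diagrams satisfying (1) correspond to the spans for which $\Omega Z\to\Omega X\times\Omega Y$ is $0$-truncated. Every span with $p$ 1-truncated is of this kind. Indeed, the map factors as
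\[
\Omega Z\lto\Omega Z\times\Omega Y\lto\Omega X\times\Omega Y.
\]
The first arrow is a base change of the diagonal of the 1-truncated object $\Omega Y$, and the second is a base change of $\Omega p$.

Now take a diagram satisfying (1). The map $p$ is connected if and only if it is surjective on $\pi_1$. Since the image of $\pi$ contains $\partial H_1$, this holds if and only if $\pi$ is an epimorphism. By \ref{par:xmod}, the homotopy kernel of $\Omega p$ is $[G_1\to\ker\pi]^\sim$. It is $0$-truncated if and only if $\imath$ is a monomorphism, and it is then $D(E)$.

So (2) says that $p$ is connected and 1-truncated, with fiber $BD(E)$. Given this, (3) says that $p$ is $n$-acyclic, and (4) is the condition on the markings.
\end{proof}

\subsection{Weak morphisms and butterflies}

\begin{paragr}\label{par:Phi}
Put $M=\Map_*(X^+,Y^+)=\Map(\bH^+,\bG^+)$, and let $(Z,p,q)\in\cS$. The map $\eta_Xp\colon Z\to X^+$ is $n$-acyclic, and its kernel $p_*^{-1}Q$ on $\pi_1$ is killed by $\eta_Yq$. By Lemma~\ref{lem:formal}(3) there is a contractible space of pairs consisting of a point $f\in M$ and a pointed homotopy
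\begin{equation}\label{eq:homotopy}
f\,\eta_X\,p\simeq\eta_Y\,q .
\end{equation}
These spaces form a presheaf on $\cS$. Its total $\infty$-category is therefore equivalent to $\cS$, and it projects to $M$. This defines a functor
\[
\Phi\colon\cS\lto M .
\]
In other words $\Phi(Z)=q^+\circ(p^+)^{-1}$, where $Z$ is marked by $p_*^{-1}Q$.
\end{paragr}

\begin{theorem}\label{thm:main}
The functor $\Phi$ induces an equivalence
\[
\bigl|\But_n(\bH,\bG)\bigr|\lisoto\Map(\bH^+,\bG^+).
\]
\end{theorem}

In \cite{AN} the butterfly of a weak morphism is obtained as a fiber product. We start from a fiber product too. It is usually not truncated enough to come from a butterfly, and Proposition~\ref{prop:resolution} is used to correct this.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{paragr}\label{par:Wf}
For $f\in M$ put
\[
W_f=X\times_{Y^+}Y,
\]
where $X$ maps to $Y^+$ by $f\eta_X$. A span together with a homotopy \eqref{eq:homotopy} is the same as a pointed map $Z\to W_f$. The condition on the markings follows from the existence of the homotopy. Hence the homotopy fiber $\cS_f$ of $\Phi$ over $f$ is the $\infty$-category of pointed maps $Z\to W_f$ for which $Z\to X$ is $n$-acyclic.

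The projection $W_f\to X$ is a base change of $\eta_Y$, so it is $n$-acyclic. Thus $W_f$ is connected, and it is a terminal object of $\cS_f$. Let $\cS^1_f\subset\cS_f$ be the full subcategory on which $Z\to X$ is 1-truncated. It is the homotopy fiber of $\cS^1\to M$.
\end{paragr}

\begin{lemma}\label{lem:contractible}
The space $|\cS_f^1|$ is contractible.
\end{lemma}

\begin{proof}
A map from a sphere to the classifying space of an $\infty$-category is represented, after iterated barycentric subdivision, by a functor from a finite poset. It is therefore enough to connect every diagram $Z\colon J\to\cS^1_f$, with $J$ a finite poset, to a constant diagram by natural transformations. The case of empty $J$ will show that $\cS_f^1$ is not empty.

Add a largest element $\omega$ to $J$, and extend $Z$ by $Z_\omega=W_f$. Proposition~\ref{prop:resolution}, applied with $G=1$, gives a diagram of sheaves of groups $\Gamma_j$ and natural $\infty$-acyclic maps
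\[
B\Gamma_j\lto Z_j,\qquad j\in J\cup\{\omega\}.
\]
Each composite $B\Gamma_j\to Z_j\to X$ is $n$-acyclic. It is also 1-truncated, because its source is 1-truncated and its target is 2-truncated. So every $B\Gamma_j$, including $B\Gamma_\omega$, is an object of $\cS_f^1$. The maps
\[
Z_j\longleftarrow B\Gamma_j\lto B\Gamma_\omega,\qquad j\in J,
\]
are the required natural transformations.
\end{proof}

The functor $\cS^1\to M$ takes values in a space, and its homotopy fibers have contractible classifying spaces. By Quillen's Theorem~A \cite[Theorem 4.1.3.1]{HTT} it induces an equivalence $|\cS^1|\simeq M$. Together with Lemma~\ref{lem:spans}, this proves Theorem~\ref{thm:main}.\qed

\subsection{Exact, reversible and saturated butterflies}

The next statement contains \cite[Theorem 4.3.1]{AN}, which we have not used.

\begin{corollary}\label{cor:AN}
Suppose $P=1$ and $Q=1$. The butterflies with trivial defect form a reflective subcategory of $\But_n(\bH,\bG)$. The functor $\Phi$ identifies it with the groupoid of additive functors $H_\bullet^\sim\to G_\bullet^\sim$.
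\end{corollary}

\begin{proof}
Here $X^+=X$, $Y^+=Y$ and $W_f\simeq X$. So the terminal object $W_f$ lies in $\cS^1_f$, and $f\mapsto W_f$ is a fully faithful right adjoint of $\Phi\colon\cS^1\to M$. Its essential image consists of the spans in which $p$ is an equivalence, that is, of the butterflies with $D(E)=1$.
\end{proof}

\begin{remark}
The range of acyclicity in Definition~\ref{def:butterfly} cannot be lowered. For $3\le n<\infty$, the theorem for $n-1$ shows that $(n-1)$-acyclic defects compute the morphisms between the truncations of $\bH^+$ and $\bG^+$ to $(n-1)$-group stacks. In the example of the introduction, this replaces $H^3(H;\ZZ/120)$ by a point.
\end{remark}

Call an $n$-acyclic butterfly \emph{reversible} if its mirror image is an $n$-acyclic butterfly from $\bG$ to $\bH$. Call it \emph{saturated} if $BE_\bullet\to W_f$ is $n$-acyclic, where $f=\Phi(E)$.

\begin{proposition}\label{prop:diagonal}
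Every weak morphism $f$ is represented by a saturated butterfly $E$. For any such $E$:
\begin{enumerate}
\item $f$ is an equivalence if and only if $E$ is reversible;
\item if $f\colon\bH^+\to\bG^+$ is surjective on $\pi_0$, its homotopy kernel is the $n$-group stack associated to the crossed module $[H_1\to\ker\jmath]$, with a suitable $n$-marking.
\end{enumerate}
\end{proposition}

\begin{proof}
The object $B\Gamma_\omega$ in the proof of Lemma~\ref{lem:contractible} gives a saturated butterfly. Let $Z=BE_\bullet$.

(1) If $E$ is reversible, then $\eta_Xp$ and $\eta_Yq$ are $n$-plus constructions of $Z$ for the same subgroup. So $f$ is an equivalence.

Conversely, let $f$ be an equivalence. Then $W_f\to Y$ is a base change of the $n$-acyclic map $f\eta_X$, so $q$ is $n$-acyclic. Also $p_*^{-1}Q=q_*^{-1}P$ by \eqref{eq:homotopy}. By Lemma~\ref{lem:spans}, $E$ is reversible as soon as $q$ is 1-truncated. This holds when $Z$ is 1-truncated, as it is for $B\Gamma_\omega$. Accordingly, \emph{we include in the definition of a saturated butterfly the condition that $BE_\bullet$ be 1-truncated}, that is, that $\kappa\cdot\imath$ be injective.

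(2) Regard $f$ as a map $X^+\to Y^+$. Its fiber is connected and $n$-truncated. In the sequence
\[
\fib(q)\lto\fib(W_f\to Y)=\fib(f\eta_X)\lto\fib(f)
\]
the two maps are base changes of $Z\to W_f$ and of $\eta_X$. So the composite is $n$-acyclic. It follows that $\fib(q)$ is connected and that the composite is an $n$-plus construction. By \ref{par:xmod}, $\Omega\fib(q)=[H_1\to\ker\jmath]^\sim$.
\end{proof}

\section{The bicategory of marked crossed modules}\label{sec:bicategory}

\subsection{Composition of butterflies}

\begin{paragr}
Let $F$ be an $n$-acyclic butterfly from $\bK$ to $\bH$, with maps $\kappa',\imath',\pi',\jmath'$, and let $E$ be one from $\bH$ to $\bG$. As in \cite[\S5.1]{AN}, their composite has center
\[
F\times^{H_1}_{H_0}E=(F\times_{H_0}E)\big/\{(\imath'(h),\kappa(h)):h\in H_1\}.
\]
The subgroup is normal by the equivariance conditions. The four structure maps are
\[
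k\mapsto[\kappa'(k),1],\qquad g\mapsto[1,\imath(g)],\qquad[a,e]\mapsto\pi'(a),\qquad[a,e]\mapsto\jmath(e).
\]
The identity butterfly of $\bG$ has center $G_0\ltimes G_1$, with
\[
\kappa(g)=(\partial g,g^{-1}),\quad\imath(g)=(1,g),\quad\pi(x,g)=x,\quad\jmath(x,g)=x\,\partial g .
\]
\end{paragr}

\begin{proposition}
With this composition, $n$-marked crossed modules and the categories $\But_n(-,-)$ form a bicategory $\XMod_n(\s)$.
\end{proposition}

\begin{proof}
Conditions (1) and (4) of Definition~\ref{def:butterfly} pass directly to the composite. Its map to $K_0$ is an epimorphism because $\pi$ and $\pi'$ are. If $(1,\imath(g))=(\imath'(h),\kappa(h))$, then $h=1$ and hence $g=1$. This proves (2).

The projection $[a,e]\mapsto a$ induces an epimorphism from the defect of the composite to $D(F)$. An element of its kernel is locally represented by a pair $(1,e)$ with $\pi(e)=1$, and $e$ is unique modulo $\imath(G_1)$. So there is an exact sequence
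\[
1\lto D(E)\lto D\bigl(F\times^{H_1}_{H_0}E\bigr)\lto D(F)\lto1 .
\]
Its middle term is $n$-acyclic by Lemma~\ref{lem:formal}(1) and (2). This proves (3).

Composition is functorial in both variables. The associativity isomorphism is $[[b,a],e]\mapsto[b,[a,e]]$. The unit isomorphisms are $[(y,h),e]\mapsto e\,\kappa(h)^{-1}$ and $[e,(x,g)]\mapsto e\,\imath(g)$. The pentagon and triangle identities follow from these formulas.
\end{proof}

\subsection{The equivalence with $n$-group stacks}

\begin{paragr}
We use the 2-nerve $\mathcal N_\bullet$ of $\XMod_n(\s)$, in the sense of Lack and Paoli \cite{LP}. An object $x$ of the category $\mathcal N_k$ consists of:
\begin{itemize}
\item $n$-marked crossed modules $\bG^i=(G^i_\bullet,P^i)$, for $0\le i\le k$;
\item $n$-acyclic butterflies $E^{ij}$ from $\bG^i$ to $\bG^j$, for $i\le j$, with $E^{ii}$ the identity;
\item associative and unital isomorphisms from the composite of $E^{ij}$ and $E^{jl}$ to $E^{il}$, which we write $[e,e']\mapsto e\star e'$.
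\end{itemize}
A morphism of $\mathcal N_k$ fixes the $\bG^i$ and consists of morphisms of the $E^{ij}$ that respect $\star$ and are identities for $i=j$.

The category $\mathcal N_0$ is discrete, and the Segal maps are equivalences. So $[k]\mapsto|\mathcal N_k|$ is a Segal category. We denote the corresponding $\infty$-category by $|\XMod_n(\s)|$. Its mapping spaces are the spaces $|\But_n(\bH,\bG)|$.
\end{paragr}

\begin{theorem}\label{thm:equiv}
There is an equivalence of $\infty$-categories
\[
|\XMod_n(\s)|\lisoto\Grp_n(\s),
\]
given by $\bG\mapsto\bG^+$ on objects and by $\Phi$ on mapping spaces. Every $n$-group stack is equivalent to $\bG^+$ for some $\bG$ with $G_1=1$.
\end{theorem}

\begin{proof}
We first construct the functor. To $x\in\mathcal N_k$ we attach a crossed module $\Lambda(x)$. In degree one it is $\prod_iG_1^i$. In degree zero it is the group of families $g_i\in G_0^i$ and $e_{ij}\in E^{ij}$ such that
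\[
\pi(e_{ij})=g_i,\qquad\jmath(e_{ij})=g_j,\qquad e_{ii}=(g_i,1),\qquad e_{ij}\star e_{jl}=e_{il}.
\]
The action is through the $g_i$. The boundary of $(h_i)$ is the family $g_i=\partial h_i$, $e_{ij}=\kappa(h_i)\imath(h_j)$. A family is freely determined by its composable entries $e_{i,i+1}$, so for $k\ge1$
\[
\Lambda(x)\cong E^{01}_\bullet\times_{G^1_\bullet}E_\bullet^{12}\times_{G^2_\bullet}\dots\times_{G^{k-1}_\bullet}E^{k-1,k}_\bullet .
\]
By \ref{par:xmod} these are homotopy fiber products. They are preserved by $B$, because the maps $BE^{i,i+1}_\bullet\to BG^i_\bullet$ are connected. Hence $B\Lambda(x)\to BG^0_\bullet$ is a composite of base changes of $n$-acyclic maps.

Mark $\Lambda(x)$ by the inverse image of $P^0$. By \ref{par:plus} this is an $n$-marking, and $\Lambda(x)^+\to(\bG^0)^+$ is an equivalence.

For $\alpha\colon[l]\to[k]$, restriction of families is a strict morphism $\Lambda(x)\to\Lambda(\alpha^*x)$. It preserves the markings, by condition (4) for $E^{0,\alpha(0)}$, and it is strictly functorial in $\alpha$ and in $x$. So $x$ determines a functor
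\[
(\Delta_{/[k]})^{\mathrm{op}}\lto\Grp_n(\s),\qquad\alpha\longmapsto\Lambda(\alpha^*x)^+ ,
\]
which inverts the maps of simplices that preserve the initial vertex. The functor $(\Delta_{/[k]})^{\mathrm{op}}\to[k]$ given by $\alpha\mapsto\alpha(0)$ is natural in $[k]$, and it exhibits $[k]$ as the $\infty$-categorical localization at these maps \cite[Proposition 7.3.15]{Ci}. We therefore obtain functors
\[
\mathcal N_k\lto\Fun([k],\Grp_n(\s)),
\]
natural in $[k]$. They send all morphisms to equivalences, since morphisms of $\mathcal N_k$ fix the $\bG^i$. So they induce a map of Segal spaces $|\mathcal N_\bullet|\to\Fun([\bullet],\Grp_n(\s))^\simeq$, which is the required functor.

For $k=1$ this map sends $E$ to $q^+\circ(p^+)^{-1}=\Phi(E)$. Thus the functor is fully faithful by Theorem~\ref{thm:main}.

Finally let $W$ be pointed, connected and $n$-truncated. Proposition~\ref{prop:resolution} gives a sheaf of groups $G$ and an $\infty$-acyclic map $BG\to W$. This map is an $n$-plus construction for $P=\ker(G\to\pi_1W)$. So $\bG=([1\to G],P)$ is $n$-marked, and $\bG^+\simeq\Omega W$.
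\end{proof}

\begin{corollary}\label{cor:descent}
The assignment $U\mapsto|\XMod_n(\s/U)|$ is a sheaf of $\infty$-categories on $\s$, equivalent to $U\mapsto\Grp_n(\s/U)$.
\end{corollary}

\begin{proof}
Regard $\star$ as a map on $E^{ij}\times_{G_0^j}E^{jl}$. Then the categories $\mathcal N_k$ and the construction $\Lambda$ are strictly compatible with restriction of sheaves. The reflection $(-)^+$ commutes with restriction by \ref{par:plus}. So the equivalence of Theorem~\ref{thm:equiv} is natural in $U$. Its target is a sheaf, because $U\mapsto\cX_{/U}$ is one \cite[Theorem 6.1.3.9]{HTT} and truncatedness is a local condition.
\end{proof}

\subsection{The derived category}

Theorem~\ref{thm:main} says that two butterflies define homotopic morphisms if and only if a zigzag joins them. When the source is an ordinary group, a zigzag of length two suffices.

\begin{corollary}\label{cor:derived}
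The homotopy category of $n$-group stacks on $\s$ is equivalent to the following category.
\begin{itemize}
\item An object is a sheaf of groups $G$ with a normal subgroup $P$, which is perfect if $n<\infty$ and a quotient of an $\infty$-acyclic group if $n=\infty$.
\item A morphism $(H,Q)\to(G,P)$ is represented by homomorphisms
\[
H\xleftarrow{\ \pi\ }E\xrightarrow{\ \jmath\ }G,
\]
where $\pi$ is an epimorphism with $n$-acyclic kernel and $\jmath(\pi^{-1}Q)\subset P$.
\item Two such spans represent the same morphism if and only if both map to a third one.
\item Composition is given by the fiber product.
\end{itemize}
\end{corollary}

\begin{proof}
Restrict Theorem~\ref{thm:equiv} to crossed modules with trivial term in degree one. It remains to show that two spans $E_1$ and $E_2$ representing the same $f$ map to a common one.

By \ref{par:Wf}, both $BE_1$ and $BE_2$ map to $W_f$. So we have a pointed map from $BE_1\vee BE_2=B(E_1*E_2)$ to $W_f$, where $E_1*E_2$ is the sheafified free product. By Proposition~\ref{prop:resolution} it factors through an $\infty$-acyclic map $BE_3\to W_f$. Then $BE_3$ is an object of $\cS_f^1$, and the corresponding span receives morphisms from $E_1$ and $E_2$.
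\end{proof}

\end{document}
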